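\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\begin{center}
{\LARGE\bf First Order Description of Non-BPS Black Holes\\[2mm]
beyond Symmetric Moduli Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\begin{abstract}
The prepotential $W$ which drives the first order flow of extremal non-BPS black
holes is known when the scalar manifold is symmetric, and it is then an algebraic
function. We construct $W$ in $N=2$ supergravity with an arbitrary cubic special
geometry, for axions pointing in arbitrary directions. For D0--D6 charges it is a
convergent series in the axions, each term of which follows from the previous ones
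by one quadrature. For both D0--D6 and D0--D2--D4 charges we obtain it in closed
form through fourth order, exactly in the K\"ahler moduli. We then prove that, for
every aligned non-BPS charge with non-zero D6 component, $W$ is algebraic if and
only if the scalar manifold is symmetric. In particular the known algebraic
expressions have no analogue for the homogeneous non-symmetric spaces.
\end{abstract}

\section{Introduction}

The scalar fields of an extremal black hole flow to a critical point of an
effective potential $V$, which depends on the charges \cite{FGK}. For BPS solutions
this is the gradient flow of the modulus of the central charge. Ceresole and
Dall'Agata \cite{CD} observed that non-BPS solutions may obey equations of the same
form,
\begin{equation}
\dot\phi\propto\nabla W ,\qquad V=W^2+|\nabla W|^2 ,
\end{equation}
with a different function $W$. Following \cite{ADOT} we call $W$ the
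\emph{prepotential}; it is also known as the fake superpotential. Its value at
infinity is the mass of the black hole.

Andrianopoli, D'Auria, Orazi and Trigiante \cite{ADOT} expressed $W$ through
invariants of the central and matter charges in the theories with $N>2$, with a
restriction on a phase for the non-BPS solutions with $Z\neq0$. They also suggested
an extension to homogeneous $N=2$ geometries. The restriction was removed by
Bossard, Michel and Pioline \cite{BMP} and by Ceresole, Dall'Agata, Ferrara and
Yeranyan \cite{CDFY}. As a result, $W$ is known as an algebraic function in all
$N\geq2$ theories with a symmetric scalar manifold.

These constructions use the duality group, which is mostly absent for a general
cubic geometry, such as that of a Calabi--Yau compactification at large volume.
There the \emph{aligned} non-BPS attractors, and the expansion of $V$ around them,
were found in \cite{TT,NTT}, and the regularity of their horizons was recently
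analysed in \cite{ZZ}. First order flows were constructed in \cite{CCDOP} for axions
which vanish or are proportional to the K\"ahler moduli. To our knowledge the
prepotential of the attracting flow has not been found for other directions of the
axions, and it has not been decided whether an algebraic expression can exist.

In this paper we address both questions for an arbitrary cubic form. For D0--D6
charges we determine $W$ to all orders in the axions, eqs.~\eqref{rec} and
\eqref{W06}. For D0--D2--D4 charges we determine it through fourth order,
eqs.~\eqref{T2} and \eqref{T4}. In both cases the quartic term is an algebraic
expression, the same for all models, plus an integral of the tensor which
obstructs the symmetry of the scalar manifold. We then show that, for every aligned
non-BPS charge with $p^0\neq0$, the prepotential is algebraic \emph{only} in the
symmetric models. For $p^0=0$ we prove this under a genericity assumption. Our
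expansions hold throughout the K\"ahler cone, but we make no claim for large axions.

Section 2 specifies which solution of the equation for $W$ is relevant, and
establishes its general properties. Section 3 contains the results on cubic
geometries, treated case by case. Section 4 lists some consequences and open points.

\section{Extremal black holes and their prepotential}

Consider four dimensional gravity coupled to abelian vectors and neutral scalars
$\phi$, with
$ds^2=e^{2U}dt^2-e^{-2U}(d\tau^2/\tau^4+d\Omega^2/\tau^2)$ and the horizon at
$\tau\to+\infty$. The field equations follow from a one dimensional lagrangian and
a constraint \cite{FGK}:
\begin{equation}\label{L}
L=\dot U^2+|\dot\phi|^2+e^{2U}V ,\qquad \dot U^2+|\dot\phi|^2=e^{2U}V .
\end{equation}
Norms and gradients refer to the scalar metric, normalized as in \eqref{L}. This
metric and $V$ are real analytic. If
\begin{equation}\label{HJ}
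V=W^2+|\nabla W|^2 ,
\end{equation}
then along any curve
\begin{equation}\label{squares}
L=(\dot U+e^UW)^2+|\dot\phi+e^U\nabla W|^2-2\frac{d}{d\tau}(e^UW) .
\end{equation}
Hence the field equations are implied by
\begin{equation}\label{flow}
\dot U=-e^UW ,\qquad \dot\phi=-e^U\nabla W .
\end{equation}

We call a solution an \emph{extremal black hole with horizon} $\phi_*$ if
$\phi\to\phi_*$ and $e^{-U}/\tau$ has a finite positive limit. Let $\phi_*$ be a
critical point of $V$ with $V(\phi_*)=W_*^2$, $W_*>0$, and $\Hess V(\phi_*)\geq0$.
A \emph{prepotential at} $\phi_*$ is a positive $C^2$ solution of \eqref{HJ} near
$\phi_*$ such that
\begin{equation}\label{sign}
\nabla W(\phi_*)=0,\qquad \Hess W(\phi_*)\geq0 .
\end{equation}
Without the last condition, the generic flow line would be repelled from $\phi_*$.

The relation between $W$, Hamilton--Jacobi theory and regular horizons is well known
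\cite{HJ}, and so is the use of invariant manifolds to solve Hamilton--Jacobi
equations \cite{vdS}. Since our attractors are degenerate, we need the following
precise statements.

\begin{enumerate}
\item[(i)] For every $k\geq2$ there is a prepotential of class $C^k$.

\item[(ii)] Given a prepotential, there is a ball around $\phi_*$ such that every
extremal black hole with horizon in the ball obeys \eqref{flow} after it last enters
the ball.

\item[(iii)] Suppose that the critical points of $V$ near $\phi_*$ form an analytic
manifold whose tangent space is the kernel of $\Hess V$. Then near $\phi_*$ the
prepotential is unique and analytic, and all its flow lines are extremal black holes.

\item[(iv)] Let $\Sigma$ be a submanifold through $\phi_*$ and $\rho$ the distance
from it. Let $T>0$ be a $C^2$ function satisfying \eqref{sign}, with $\nabla T$
tangent to $\Sigma$. Suppose that its flow lines in $\Sigma$ are extremal black
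holes, which stay close to $\phi_*$ if they start close to it. Then, near $\phi_*$
and for every prepotential,
\begin{equation}\label{comp}
T^2+|\nabla T|^2-V=O(\rho^k)\quad\Longrightarrow\quad W-T=O(\rho^k).
\end{equation}
\end{enumerate}

\subsection{Existence}

Put $\phi_*$ at the origin and let $h(\phi,\pi)=W_*-\sqrt{V-|\pi|^2}$, so that
\eqref{HJ} reads $W=W_*-h(\phi,dW)$. The characteristic flow
\begin{equation}\label{char}
\frac{d\phi}{ds}=-\partial_\pi h ,\qquad \frac{d\pi}{ds}=\partial_\phi h+\pi
\end{equation}
multiplies the one-form $\theta=\pi\,d\phi+dh$ by $e^s$, whatever the function $h$.
Write the eigenvalues of $\Hess V/(2V)$ at $\phi_*$ as $\gamma(\gamma+1)$ with
$\gamma\geq0$. The linearization of \eqref{char} has exponents $1+\gamma$ and
$-\gamma$, the latter on the subspace $\pi=\gamma W_*\phi$.

Cut off the non-quadratic part of $h$ outside a small ball. The center-stable
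manifold theorem \cite{inv} gives an invariant, globally Lipschitz $C^k$ graph
$\pi=\sigma(\phi)$ tangent to this subspace. On it, orbits and tangent vectors grow
no faster than $e^{s/3}$. The coefficients of $\theta$ grow at most linearly, so its
value on a transported tangent vector is $O(e^{2s/3})$. That value is also
proportional to $e^s$, hence it vanishes. Therefore $W=W_*-h(\phi,\sigma(\phi))$ has
$dW=\sigma$. This proves (i).

\subsection{Uniqueness and approximate solutions}

Set $ds=e^Ud\tau$, $v=d\phi/ds$ and $m=-dU/ds=de^{-U}/d\tau$. The field equations
become
\begin{equation}
\frac{dm}{ds}=-|v|^2,\qquad \frac{Dv}{ds}=mv+\tfrac12\nabla V,\qquad m^2+|v|^2=V .
\end{equation}
For an extremal black hole $s\to\infty$ at the horizon and $m$ decreases to a
positive limit. Thus $|v|^2$ is integrable and has a limit, so $v\to0$. The vector
$\omega=v+\nabla W$ satisfies
\begin{equation}
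\frac{D\omega}{ds}=(W+\Hess W)\,\omega+\frac{\omega\cdot(\nabla W-v)}{m+W}\,v .
\end{equation}
In a ball where $W+\Hess W\geq W_*/2$, a non-zero $\omega$ would eventually grow
exponentially. Since $\omega$ is bounded, it vanishes, and then $m=W$. This proves
(ii).

In the situation of (iii), each critical point has a strong stable manifold for
\eqref{char}, corresponding to the exponents with $\gamma>0$. It is analytic and
depends analytically on the point \cite{inv}. The union of these manifolds is
tangent to $\pi=\gamma W_*\phi$, so it is an analytic graph over a neighbourhood of
$\phi_*$. Its orbits are extremal black holes. By (ii) it is the graph of $dW$ for
every prepotential, which proves (iii).

For (iv), note that $\nabla W=\nabla T$ on $\Sigma$, by (ii). Along the flow of
$-\nabla(W+T)$ we have
\begin{equation}
\frac{d}{ds}(W-T)=(W+T)(W-T)+O(\rho^k).
\end{equation}
Choose a ball in which $W+T\geq W_*$ and $\Hess(W+T)\geq-\epsilon$, with
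$k\epsilon<W_*$. In it, two flow lines separate at most like $e^{\epsilon s}$.
Compare a line starting near $\phi_*$, at distance $\rho_0$ from $\Sigma$, with the
line through the nearest point of $\Sigma$. It has $\rho\leq\rho_0e^{\epsilon s}$,
and it stays in the ball up to a time $s_1$ with
$e^{\epsilon s_1}=\mathrm{const}/\rho_0$. Integrating back from $s_1$ gives
\begin{equation}
|W-T|\leq\mathrm{const}\,\Big(e^{-W_*s_1}
+\rho_0^k\int_0^{s_1}e^{(k\epsilon-W_*)s}ds\Big)=O(\rho_0^k),
\end{equation}
which is \eqref{comp}.

This estimate can be continued away from the horizon. Suppose that $k\geq3$, that
$T$ is analytic and satisfies the hypothesis of \eqref{comp} along all of $\Sigma$,
and that each flow line in $\Sigma$ ends where a sufficiently smooth $W$ is already
defined. Transport the graph of $d(e^UW)$ backwards with the field equations. Along a
flow line in $\Sigma$, the Hessian of $e^UW$ obeys a Riccati equation. The Hessian
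of $e^UT$ solves the same equation with the same data near the horizon, and it stays
finite. So no caustic meets $\Sigma$, and $W$ extends to a neighbourhood of $\Sigma$.
The derivatives of order $3,\dots,k-1$ of the two functions obey the same linear
equations along the flow line. Hence $W-T=O(\rho^k)$ along all of $\Sigma$.

\section{The prepotential for cubic special geometries}

Let $N(a)=\frac16d(a,a,a)$ be a real cubic form in $n$ variables. We write
\begin{equation}
N'(a)=\tfrac12d(a,a,\cdot),\qquad M_y=d(y,\cdot,\cdot),\qquad
G_y=-\partial\partial\log N(y).
\end{equation}
The moduli are $z=b+iy$. The K\"ahler moduli $y$ lie in an open convex cone $\cC$
on which $N>0$ and $M_y$ has signature $(1,n-1)$. The scalar metric is
$\frac14G_y(db,db)+\frac14G_y(dy,dy)$. This is the case $f=N$ of the special
geometry defined by a holomorphic function $f(z)$:
\begin{equation}\label{special}
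(X^\Lambda;F_\Lambda)=(1,z;\,2f-z\cdot\partial f,\,\partial f),\qquad
e^{-K}=4\,\mathrm{Im}f-4\,y\cdot\mathrm{Re}\,\partial f .
\end{equation}
The charges enter through $w=q_\Lambda X^\Lambda-p^\Lambda F_\Lambda$, and
$V=e^K(|w|^2+K^{i\bar\jmath}D_iw\,\overline{D_jw})$. For $f=N$ this gives \cite{CFM}
\begin{equation}\label{V}
2V=N(y)\big[(p^0)^2+G_y(p-p^0b,p-p^0b)\big]
+\frac{G_y^{-1}(w'(b),w'(b))+w(b)^2}{N(y)} .
\end{equation}

The aligned non-BPS charges are those which, after a shift of the axions, are
non-BPS charges of a one-modulus truncation. They are given by
\begin{align}
w&=Q+P\,N(z-k), && PQ\neq0, \label{chA}\\
w&=\alpha\,N(z-k_1)+\beta\,N(z-k_2), && \alpha\beta\neq0,\quad k_1-k_2\in\cC ,\label{chB}
\end{align}
with real $k,k_1,k_2$. The first family is the D0--D6 system. The second fills an
open set in the space of all $2n+2$ charges and has $p^0=\alpha+\beta$. By its
attractor we always mean the one on the complex line through $k_1$ and $k_2$. For
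$p^0=0$ it is the D0--D2--D4 system.

The dependence on the model will be governed by the quartic form
\begin{equation}\label{E}
E_H(a)=N(H)\,M_H^{-1}(N'(a),N'(a))+\tfrac18M_H(a,a)^2-M_H(H,a)\,N(a).
\end{equation}
To identify it, take $X\in\cC$ with $N(X)=1$, use the norm of $G_X$, and write
$a=sX+\eta$ with $\eta\perp X$. Then $|a|^2=3s^2+|\eta|^2$,
$M_X(a,a)=6s^2-|\eta|^2$, and
\begin{equation}\label{canon}
N(a)=s^3-\tfrac12s|\eta|^2+C(\eta),\qquad
E_X(a)=\tfrac16|\eta|^4-|\nabla C(\eta)|^2 ,
\end{equation}
with $C$ cubic. Up to normalization, $E_X$ is the tensor
$\Gamma_{abcd}=d_{e(ab}d_{cd)e}-\frac12\delta_{(ab}\delta_{cd)}$ of \cite{dWVP}. It
is known that this tensor vanishes, at any chosen point $X$, if and only if the
special K\"ahler manifold is symmetric \cite{sym,dWVP}.

We call $W$ \emph{algebraic} if near the attractor it satisfies a non-trivial
polynomial equation in $W$, $b$ and $y$. Besides computing $W$, we are going to
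prove the following.

\medskip\noindent
{\it Fix any charge \eqref{chA} or \eqref{chB} with $p^0\neq0$. An algebraic
prepotential exists if and only if the scalar manifold is symmetric. For $p^0=0$ the
same holds for generic D4 charge, provided the polynomial $\det M_H$ has no complex
linear factor.}
\medskip

The ``if'' part is the result of \cite{BMP,CDFY}, so only the converse needs proof.
We use two elementary facts. First, a continuous algebraic function is
semi-algebraic, and so are its restrictions to semi-algebraic sets and the
coefficients of its expansions, which are limits of semi-algebraic functions.
Second, a differential on an algebraic curve which has an algebraic primitive has no
residues.

\subsection{The D0--D6 case}\label{s06}

Shift $z$, multiply it by $|P/Q|^{1/3}$, and reverse $b$ if $PQ<0$. This reduces the
problem to $w=1+N(z)$, with $W$ measured in units of $\sqrt{|PQ|}$. Write $y=e^rX$
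with $N(X)=1$, and let $|\cdot|$ denote the norms defined by $G_X$. Then
\begin{align}
2V&=e^{3r}+e^r|b|^2+e^{-r}|N'(b)|^2+e^{-3r}(1+N(b))^2,\\
|\nabla W|^2&=\tfrac43(\partial_rW)^2+4|\nabla_XW|^2+4e^{2r}|\partial_bW|^2 .
\end{align}
Since $V=\cosh3r+\frac12e^r|b|^2+O(b^3)$, the attractors $r=b=0$, with $X$ arbitrary,
satisfy the hypothesis of (iii).

We set
\begin{equation}
x=\tanh r,\qquad W=(1-x^2)^{1/4}\,\Phi,\qquad \cD=(1-x^2)\partial_x-\frac x2 .
\end{equation}
Equation \eqref{HJ} becomes
\begin{equation}\label{HJ06}
\Phi^2+\tfrac43(\cD\Phi)^2+4|\nabla_X\Phi|^2+4\,\frac{1+x}{1-x}\,|\partial_b\Phi|^2
=\sum_mV_m ,
\end{equation}
where the non-zero terms on the right are
\begin{gather}
V_0=\frac{1+3x^2}{(1-x^2)^2},\qquad V_2=\frac{|b|^2}{2(1-x)},\qquad
V_3=\frac{(1-x)N(b)}{(1+x)^2},\nonumber\\
V_4=\frac{|N'(b)|^2}{2(1+x)},\qquad V_6=\frac{(1-x)N(b)^2}{2(1+x)^2}.
\end{gather}
Expand $\Phi=\sum_m\Phi_m$, with $\Phi_m$ homogeneous of degree $m$ in $b$. The
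orders $m\leq2$ are solved by
\begin{equation}
\Phi_0=\frac1{1-x^2},\qquad \Phi_1=0,\qquad \Phi_2=\frac{|b|^2}{8},
\end{equation}
which satisfy \eqref{sign}. The first term gives $W=\cosh^{3/2}r$, the mass of the
extremal Kaluza--Klein dyon. For $m\geq3$, eq.~\eqref{HJ06} reads
\begin{equation}\label{ode}
\Big(4x\partial_x+2+2m\,\frac{1+x}{1-x}\Big)\Phi_m=\sigma_m ,
\end{equation}
with a source which involves only lower orders:
\begin{align}
\sigma_m=V_m&-\sum_{\substack{j+l=m\\ j,l\geq2}}
\Big(\Phi_j\Phi_l+\tfrac43\cD\Phi_j\,\cD\Phi_l
+4\nabla_X\Phi_j\cdot\nabla_X\Phi_l\Big)\nonumber\\
&-4\,\frac{1+x}{1-x}\sum_{\substack{j+l=m+2\\ j,l\geq3}}
\partial_b\Phi_j\cdot\partial_b\Phi_l .
\end{align}
On $\Phi_m/(1-x)^m$ the operator in \eqref{ode} acts as $4x\partial_x+2(m+1)$. The
only solution regular at $x=0$ is therefore
\begin{equation}\label{rec}
\Phi_m(x)=\frac{(1-x)^m}{2}\int_0^1\frac{s^m\,\sigma_m(s^2x)}{(1-s^2x)^m}\,ds ,
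\end{equation}
at fixed $X$ and $b$. It is analytic for $|x|<1$.

Every truncation of this series at order $m\geq2$ satisfies the hypotheses of (iv)
and of its continuation, with $\Sigma=\{b=0\}$. Indeed the flow in $\Sigma$ keeps
$X$ fixed and drives $r$ to zero. By (iii), the prepotentials at the different
attractors glue to one analytic function. We conclude that \emph{$W$ is analytic in
a neighbourhood of the whole locus $b=0$, and \eqref{rec} is its Taylor series.} For
every $y\in\cC$ and sufficiently small $b$, this series converges to the mass of an
extremal black hole with asymptotic moduli $b+iy$.

Let us compute the first terms. Since $\sigma_3=V_3$, we get
$\Phi_3=(1-x)^2N(b)/[8(1+x)]$, and then
\begin{equation}
\sigma_4=\frac{7-4x+x^2}{16}\,|N'(b)|^2-\frac{3+x^2}{192}\,|b|^4
-\frac1{16}\big|\nabla_X|b|^2\big|^2 .
\end{equation}
From $|b|^2=(N'(X)\cdot b)^2-2X\cdot N'(b)$ and \eqref{canon}, with $b=sX+\eta$,
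\begin{equation}
\nabla_X|b|^2=-4s\eta-2\nabla C,\qquad
|N'(b)|^2=3s^4+\tfrac1{12}|\eta|^4-6sC+|\nabla C|^2 .
\end{equation}
It follows that $\big|\nabla_X|b|^2\big|^2=\frac83|b|^4-8|N'(b)|^2-12E_X(b)$, so that
\begin{equation}
\sigma_4=\frac{15-4x+x^2}{16}\,|N'(b)|^2-\frac{35+x^2}{192}\,|b|^4+\frac34E_X(b).
\end{equation}
For $m=4$ the operator in \eqref{ode} maps $1-x$ to $10+2x$, and $x(1-x)$ to
$14x-2x^2$. The two quadratic polynomials in $\sigma_4$ are combinations of these
images. We obtain
\begin{align}\label{W06}
W=(1-x^2)^{1/4}\Big[&\frac1{1-x^2}+\frac{|b|^2}8+\frac{(1-x)^2}{8(1+x)}N(b)
+\frac{(1-x)(3-x)}{32}|N'(b)|^2\nonumber\\
&-\frac{(1-x)(7-x)}{384}|b|^4+\frac38(1-x)^4I(x)\,E_X(b)+O(b^5)\Big],
\end{align}
where
\begin{equation}
I(x)=\int_0^1\frac{s^4\,ds}{(1-s^2x)^4}
=\frac1{16x^2}\left[\frac{\mathrm{artanh}\sqrt x}{\sqrt x}
+\frac{3x^2+8x-3}{3(1-x)^3}\right].
\end{equation}
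The function $I$ is transcendental. Hence $W$ can be algebraic only if $E_X=0$, which
proves our statement for the charges \eqref{chA}.

As a check, the $t^3$ model has
$W=|t+1|(|t|^2-\mathrm{Re}\,t+1)/(2\,\mathrm{Im}\,t)^{3/2}$. At $t=s+i$ this equals
$1+\frac38s^2+\frac18s^3+\frac{15}{128}s^4+\dots$, in agreement with \eqref{W06}.

\subsection{The D0--D2--D4 case}\label{s04}

A shift of the axions removes the D2 charge. Up to an overall sign
$w=q+p\cdot N'(z)$, with $p\in\cC$ and $q>0$. We trade $(U,y)$ for $H_0>0$ and
$H\in\cC$:
\begin{equation}\label{Hvar}
e^{-4U}=4H_0N(H),\qquad y=H\sqrt{H_0/N(H)} .
\end{equation}
In this subsection $N$, $M$ and $G$ without argument are evaluated at $H$. We also
define
\begin{equation}
A=M_p,\qquad \hat q=q+\tfrac12A(b,b),\qquad
\Pi=\frac{G^{-1}}{N}=-M^{-1}+\frac{H\otimes H}{2N},
\end{equation}
and note that $AH=Mp$. For $S=4e^UW$, eqs.~\eqref{HJ} and \eqref{V} give
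\begin{equation}\label{HJ04}
N\Pi(\partial_HS,\partial_HS)+H_0^2(\partial_0S)^2+H_0\Pi(\partial_bS,\partial_bS)
=G(p,p)+\frac{\hat q^2}{H_0^2}+\frac{\Pi(Ab,Ab)}{H_0},
\end{equation}
where $\partial_0=\partial/\partial H_0$. This is solved term by term by
\begin{equation}\label{S0}
S_0=p\cdot\partial_H\log N+\frac{\hat q}{H_0} .
\end{equation}
Solutions of this type appear in \cite{CD,CCDOP,CDFY}. For $n>1$, however, $A$ is
indefinite and $S_0$ violates \eqref{sign}. We therefore look for
$S=S_0+S_2+S_4+\dots$, with $S_m$ of degree $m$ in $b$. The correction
$\hat S=S-S_0$ must satisfy
\begin{multline}\label{HJT}
2p\cdot\partial_H\hat S+2\hat q\,\partial_0\hat S-2\Pi(Ab,\partial_b\hat S)\\
=N\Pi(\partial_H\hat S,\partial_H\hat S)+H_0^2(\partial_0\hat S)^2
+H_0\Pi(\partial_b\hat S,\partial_b\hat S).
\end{multline}

\subsubsection{The quadratic term}

We claim that
\begin{equation}\label{T2}
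S_2=\max_{a:\ d(p,H,a)=0}\Big[d(p,a,b)+\tfrac14\,d(H_0p+qH,a,a)\Big].
\end{equation}
Concavity of $N^{1/3}$ on $\cC$ gives $A(H,H)>0$ and $M(p,p)>0$. The constraint reads
$A(H,a)=M(p,a)=0$, so both $A$ and $M$ are negative definite on it. The maximum is
thus attained at a unique $a$. With a multiplier $\lambda$, it is determined by the
linear system
\begin{equation}\label{stat}
A(b-\lambda H)=-\tfrac12(H_0Aa+qMa),\qquad A(H,a)=0 .
\end{equation}
The derivatives of $S_2$ are
\begin{equation}\label{der}
\partial_bS_2=Aa,\qquad \partial_0S_2=\tfrac14A(a,a),\qquad
\partial_HS_2=-\lambda Aa+\tfrac q2N'(a).
\end{equation}
From \eqref{stat} we have $\Pi Aa=-M^{-1}Aa$ and
\begin{equation}
2\Pi(Ab,Aa)=-2\lambda A(p,a)+qA(a,a)-H_0\Pi(Aa,Aa).
\end{equation}
By \eqref{der}, this is exactly \eqref{HJT} at order $b^2$.

At the attractor $(H_0,H)\propto(q,p)$. There the quadratic part of $S_0+S_2$ in $b$
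is $A(p,b)^2/[2H_0A(p,p)]\geq0$. On $b=0$ the flow is $\dot H=p$, $\dot H_0=q$, which
converges to the attractor. So \eqref{sign} now holds.

\subsubsection{The quartic term}

At order $b^4$, eq.~\eqref{HJT} becomes
\begin{equation}\label{tr}
2\dot S_4=N\Pi(\partial_HS_2,\partial_HS_2)+H_0^2(\partial_0S_2)^2
-A(b,b)\,\partial_0S_2 ,
\end{equation}
where the dot is the derivative along
\begin{equation}\label{lin}
\dot H=p,\qquad \dot H_0=q,\qquad \dot b=-\Pi A(b+H_0a).
\end{equation}
This flow can be integrated for any cubic form. Put $u=Ma$ and $\ell=\lambda N$, so
that $u\cdot p=0$ and $b=\lambda H-\frac12(H_0a+qA^{-1}u)$. Then \eqref{lin} is solved
by
\begin{equation}
\dot u=0,\qquad \dot\ell=\tfrac q4\,u\cdot H .
\end{equation}
Indeed $\dot u=0$ gives $\dot a=\Pi Aa$. Moreover $\Pi AH=-p+H\dot N/N$ and
$\Pi u=-a+(u\cdot H)H/(2N)$. With these, both sides of the equation for $\dot b$ equal
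$\dot\lambda H+\lambda p-\frac12(qa+H_0\dot a)$.

Let $\mu=M(a,a)$. Then $\dot\mu=-A(a,a)$, $\ddot\mu=-2\Pi(Aa,Aa)$ and
$\Pi(Aa,N'(a))=dN(a)/d\tau$. The terms on the right of \eqref{tr} are
\begin{align}
N\Pi(\partial_HS_2,\partial_HS_2)&=-\frac{\ell^2\ddot\mu}{2N}
-q\ell\,\frac{dN(a)}{d\tau}
-\frac{q^2}4NM^{-1}(N'(a),N'(a))+\frac{q^2\mu^2}{32},\\
H_0^2(\partial_0S_2)^2-A(b,b)\,\partial_0S_2&=
\dot\mu\Big[\frac{\ell^2\dot N}{2N^2}-\frac{\ell\dot\ell}{N}+\frac{qH_0\mu}8
+\frac{q^2}{16}A^{-1}(u,u)\Big].
\end{align}
By \eqref{E}, their sum is $\dot\Psi-\frac14q^2E_H(a)$, with
\begin{equation}
\Psi=-\frac{\ell^2\dot\mu}{2N}-q\ell N(a)
+\frac{q\mu}{16}\big(H_0\mu+qA^{-1}(u,u)\big).
\end{equation}
Using $H_0\mu+qA^{-1}(u,u)=-2u\cdot(b-\lambda H)$, we find
\begin{align}\label{T4}
S_4={}&\tfrac14\lambda^2N(H)A(a,a)-\tfrac q2\lambda N(H)N(a)
-\tfrac q{16}M(a,a)\,M(a,b-\lambda H)\nonumber\\
&+\frac{q^2}8\int_0^\infty\cE(H+p\tau,u)\,d\tau ,
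\qquad\qquad \cE(H,u)\equiv E_H(M_H^{-1}u).
\end{align}
The integral converges, because $\cE$ has degree $-2$ in $H$ and is regular on $\cC$.

Equation \eqref{HJ04} is even in $b$, so the error is $O(b^6)$. Property (iv) and its
continuation, with $\Sigma=\{b=0\}$, show that
\begin{equation}
4e^UW=S_0+S_2+S_4+O(b^6)\qquad\text{for all }y\in\cC .
\end{equation}
The attractor may be unstable at quartic order \cite{NTT}. In that case only some of
the flow lines reach it, but by (ii) every black hole which does reach it follows
this flow near its horizon.

As a check, let $q\to0$, where the BPS and non-BPS branches meet. Put
$s_0=\dot N/N$, $s_1=\lambda^2N/H_0$ and $s_2=-H_0A(a,a)/8$. Our result reduces to
$s_0(1+s_1)+s_2-2s_1s_2$. This is the expansion of
$4e^U|Z|=[(s_0(1+s_1)+s_2)^2-4s_0s_1s_2]^{1/2}$.

\subsubsection{Logarithms}

If $W$ is algebraic, so is the integral in \eqref{T4}. Then $\cE(H+p\tau,u)\,d\tau$
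has no residues for $u\cdot p=0$.

Suppose that the manifold is not symmetric and that $\det M_H$ has no linear factor.
Then $\cE$ is a non-zero rational function of negative degree in $H$. It therefore
has a pole, of some order $j\geq1$, along an irreducible component $\{\delta(H)=0\}$
of $\{\det M_H=0\}$. Write $\cE=g/\delta^j$. The residue at a transversal
intersection point $H$ is a rational function on the irreducible variety
$\{\delta(H)=0,\ u\cdot p=0\}$.

The component is not a hyperplane, so its generic tangent line has simple contact.
For a generic direction $p$ of such a line, the quartic $g(H,\cdot)$ does not vanish
identically on $u\cdot p=0$. As we approach this configuration,
$\delta(H+p\tau)=\epsilon\tau+\gamma\tau^2+\dots$ with $\epsilon\to0$ and
$\gamma\neq0$, and the residue at $\tau=0$ is
\begin{equation}
\binom{-j}{j-1}\,g\,\gamma^{j-1}\epsilon^{1-2j}\,\big(1+O(\epsilon)\big).
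\end{equation}
So the residue is not identically zero. For $p$ outside a proper algebraic subset, it
is non-zero for generic lines of direction $p$ and generic $u$, which may be taken
real. This proves our statement for $p^0=0$.

The diagonal cubics $N=\frac16\sum_ic_iH_i^3$ with $n\geq2$ do not satisfy our
assumption, but can be treated directly. For them
\begin{equation}
\cE=\frac N4\sum_i\frac{u_i^4}{c_i^3H_i^5}
+\frac18\Big(\sum_i\frac{u_i^2}{c_iH_i}\Big)^2
-\frac{u\cdot H}6\sum_i\frac{u_i^3}{c_i^2H_i^3}.
\end{equation}
Along a line, $N$ is cubic in $\tau$ and $u\cdot H$ is constant. Only the middle term
has residues, and they are generically non-zero. Hence $W$ is not algebraic for any
$p\in\cC$.

\subsection{The general aligned case}

It remains to treat \eqref{chB} with $p^0\neq0$. A symplectic transformation will
turn it into a D0--D6 system, at the price of a non-cubic term in $f$.

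\subsubsection{Reduction to one modulus}

Shift $z$ so that $k_2=0$, and write $k_1=e/t_0$ with $N(e)=1$ and $t_0>0$. Near the
line $z\propto e$, define
\begin{equation}
\tilde z=-\frac{N'(z)}{N(z)},\qquad \tilde f(\tilde z)=-\frac1{N(z)} .
\end{equation}
The function $\tilde f$ is homogeneous of degree three, and
$\partial\tilde f=z/N(z)$. Its section \eqref{special} is therefore
$(-F_\Lambda;X^\Lambda)/N(z)$, so it describes the same theory in another symplectic
frame. Note that $\tilde f(N'(H))=N(H)^2$.

Regard $N(H)$ as a function of $N'(H)$, and differentiate in a fixed direction
$u=M_Ha$. Since $\partial_uH=a$ and $\partial_ua=-2M_H^{-1}N'(a)$, its first four
derivatives are
\begin{equation}
\tfrac12M_H(H,a),\qquad \tfrac12M_H(a,a),\qquad -3N(a),\qquad
6M_H^{-1}(N'(a),N'(a)).
\end{equation}
Hence $\partial_u^4\tilde f=12E_H(a)$. Put $\tilde e=N'(e)$ and
$\tilde z=\zeta\tilde e+\xi$, with $\xi\cdot e=0$. By homogeneity,
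\begin{equation}\label{dual}
\tilde f=\tilde N(\tilde z)+\frac{\cE(e,\xi)}{2\zeta}+O(\xi^5),
\end{equation}
where $\tilde N$ is a real cubic form with $\tilde N(\tilde e)=1$.

In the new frame the $\beta$ part of the charge is a D0 charge. The $\alpha$ part is
proportional to the section at the real point $\tilde z=-t_0\tilde e$, where
$\tilde f$ and $\tilde N$ have the same section. For the cubic model $\tilde N$ the
charge is thus of type \eqref{chA}. Let $W_0$ be its prepotential, constructed in
subsection \ref{s06}. By \eqref{canon}, each complex line
\begin{equation}\label{lines}
\tilde z=-t_0\tilde e+tX,\qquad X\ \text{real},\quad \tilde N(X)=1,
\end{equation}
is a consistent truncation of that model to the $t^3$ model, with
\begin{equation}
w(t)=\beta+\alpha\,t^3/t_0^3,\qquad w(t_0)=p^0 .
\end{equation}
By (ii), these lines are invariant under the flow of $W_0$, and on them $W_0$ is the
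algebraic prepotential of the $t^3$ model.

Let $\Sigma=\{\xi=0\}$. The models $\tilde f$ and $\tilde N$ have potentials which
differ by $O(\xi^4)$. The components of their metrics with zero, one and two
transverse indices differ by $O(\xi^4)$, $O(\xi^3)$ and $O(\xi^2)$. The transverse
part of $\nabla W_0$ is $O(\xi)$. So (iv) applies with $T=W_0$ and gives
$W-W_0=O(\xi^4)$.

Assume that the manifold is not symmetric, and choose a real $\xi_0$ with
$\xi_0\cdot e=0$ and $\cE(e,\xi_0)\neq0$. In \eqref{lines} take
$X\propto\tilde e+\epsilon\xi_0$, and define
\begin{equation}
W_4(t,\bar t)=\lim_{\epsilon\to0}\epsilon^{-4}(W-W_0).
\end{equation}
The limit exists for a $C^5$ prepotential. It is the same for all prepotentials, as
one sees by using the $C^5$ one as $T$ in (iv). If any prepotential is algebraic,
then $W_4$ is semi-algebraic.

Now evaluate \eqref{squares} in both models, on a flow line of $W_0$ inside
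\eqref{lines}. The squares vanish for $W_0$. They are $O(\epsilon^6)$ for the $C^5$
prepotential $W$, since the two gradients differ by $O(\epsilon^3)$. Subtracting, we
get
\begin{equation}\label{W4}
-2\frac{d}{d\tau}(e^UW_4)=\delta L ,
\end{equation}
where $\epsilon^4\delta L$ is the leading difference of the two lagrangians.

Because $X$ is real, the restrictions of $K$ and $w$ to \eqref{lines} depend only on
the restriction of $\tilde f$. The component of $Dw$ normal to the line vanishes in
the cubic model, so it contributes only $O(\epsilon^6)$ to $V$. By \eqref{dual},
$\delta L$ is then the first order variation of the \emph{one-modulus} lagrangian
under
\begin{equation}
f=t^3\ \to\ t^3+\psi(t),\qquad \psi(t)=\frac{\cE(e,\xi_0)}2\,\frac{t^4}{t-t_0}.
\end{equation}

Finally we use the $SL(2,\mathbb R)$ duality of the $t^3$ model to send the real root
of $w$ to infinity. Up to a constant factor, this brings $w$ to the form $1+3t^2$. To
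first order, $(X^0)^2\psi$ is the hamiltonian which generates the deformation of the
section, so it transforms as a scalar. The new $\psi$ is therefore again rational,
with one simple pole. \emph{Since $w(t_0)=p^0\neq0$, this pole lies at a finite real
point}, which we still call $t_0$.

\subsubsection{The residue}

For $n=1$ the function \eqref{S0} is the exact prepotential. With $\Delta=t-\bar t$
we have $e^{-K}=i\Delta^3$ and $W_0=e^{K/2}(1+3t\bar t)$. Up to a shift of $\tau$,
the flow is $H=\tau$, $b=c/\tau^2$, $H_0=\tau+\kappa-c^2/\tau^3$, with real constants
$c$ and $\kappa$. By \eqref{Hvar}, it satisfies
\begin{equation}\label{curve}
\tau^2(1+t^2)+\kappa\tau-2ct=0,\qquad \bar t=\frac{2c}{\tau^2}-t,\qquad
e^{-2U}=-i\tau^2\Delta .
\end{equation}
For $c\neq0$ the first equation defines an irreducible curve. On it,
\begin{equation}
\sqrt R\equiv2\tau(1+t^2)+\kappa,\qquad R=\kappa^2+8ct(1+t^2),\qquad
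\frac{d\tau}{\tau^2\Delta}=-\frac{dt}{\sqrt R}.
\end{equation}

In the unperturbed model $g\equiv K_{t\bar t}=-3/\Delta^2$ and $D_tw=-3\nu/\Delta$,
where $\nu=1+t^2+2t\bar t$. The parts of the variations which are linear in $\psi$ are
\begin{equation}
\delta w=\psi',\qquad
\delta K=\frac{2\psi}{\Delta^3}-\frac{\psi'}{\Delta^2},\qquad
\frac{\delta g}{g}=\frac{8\psi}{\Delta^3}-\frac{4\psi'}{\Delta^2}
+\frac{2\psi''}{3\Delta}.
\end{equation}
Using $g|\dot t|^2=e^{2U}(V-W_0^2)$ and $|w|^2-(1+3t\bar t)^2=3\Delta^2$, we obtain
\begin{align}
e^{-K-2U}\delta L={}&(|w|^2+3|\nu|^2)\,\delta K+\bar w\psi'
-\Delta\bar\nu\Big(\psi''-\frac{3\psi'}\Delta+w\,\partial_t\delta K\Big)\nonumber\\
&+\Delta\nu\bar w\,\partial_{\bar t}\delta K+3\Delta^2\,\frac{\delta g}g+\text{c.c.}
\end{align}
After substituting $\bar t=t-\Delta$, the coefficients of $\psi$, $\psi'$ and $\psi''$
are Laurent polynomials in $\Delta$ of degree at most three. Therefore
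\begin{equation}\label{form}
\delta L\,d\tau=-(\alpha_0\psi+\alpha_1\psi'+\alpha_2\psi'')\,\frac{dt}{\sqrt R}
+\text{c.c.},
\end{equation}
where the $\alpha_j$ are polynomials in $t$ and in
$\chi=1/\Delta=\tau^2/[2(\tau^2t-c)]$. We shall need only
\begin{equation}
\alpha_2=(w\chi^2-4t\chi+1)(w\chi^2-1)+2\chi^2 .
\end{equation}

Continue \eqref{form} to the complex curve \eqref{curve}, and consider a point
$(t_0,\tau_0)$ on it. Generically $\bar t$ is finite and different from $t_0$ there,
so the conjugate term is regular. In units of the residue of $\psi$, the residue of
\eqref{form} is
\begin{equation}
\mathrm{Res}=-\frac{\alpha_0}{\sqrt R}+\frac{d}{dt}\frac{\alpha_1}{\sqrt R}
-\frac{d^2}{dt^2}\frac{\alpha_2}{\sqrt R}\qquad\text{at }t=t_0 ,
\end{equation}
with derivatives taken along the curve. At fixed $c\neq0$ this is a rational function
of $\tau_0$, because $\kappa=2ct_0/\tau_0-\tau_0(1+t_0^2)$.

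To see that it is not identically zero, let $\tau_0^2\to-2ct_0/(1+t_0^2)$. Then
\begin{equation}
\sqrt R\to0,\qquad \chi\to\frac{t_0}{w},\qquad \alpha_2\to-\frac1{w^2},\qquad
\frac{dR}{dt}=8cw ,
\end{equation}
where $w=1+3t_0^2$. This includes the case $t_0=0$. Near this limit $\chi$ is a
regular function of $t$, $\sqrt R$ and $\kappa$. The first and second derivatives of
the $\alpha_j$ are thus $O(R^{-1/2})$ and $O(R^{-3/2})$, and
\begin{equation}
\mathrm{Res}=-\frac34\,\alpha_2\Big(\frac{dR}{dt}\Big)^2R^{-5/2}+O(R^{-2})
=48\,c^2R^{-5/2}+O(R^{-2}).
\end{equation}
Hence the residue is non-zero for all but finitely many $\kappa$, and in particular
for some real flow line. Along that line $\delta L\,d\tau$ has no algebraic primitive.
Since $e^U$ is algebraic in $\tau$, eq.~\eqref{W4} shows that $W_4$ is not
semi-algebraic. This completes the proof.

\section{Concluding remarks}

We have constructed the non-BPS prepotential for arbitrary cubic special geometries,
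to all orders in the axions for D0--D6 charges and through fourth order for
D0--D2--D4 charges. Through third order the expressions are algebraic and have the
same form in every model. Transcendental terms first occur at fourth order, through
the tensor $E$.

The invariants of the central and matter charges used in \cite{ADOT,BMP,CDFY} are
algebraic functions of the moduli. In a cubic model the same is true of all
invariants built from these charges, the metric, $C_{ijk}$ and its covariant
derivatives. For the aligned charges with $p^0\neq0$, no algebraic function of such
invariants can therefore be a prepotential, unless the scalar manifold is symmetric.
This applies in particular to all the homogeneous non-symmetric spaces classified in
\cite{dWVP}. The condition \eqref{sign} is essential here, as the algebraic solution
\eqref{S0} illustrates.

Some points remain open. For $p^0=0$ we have not treated special D4 charges, nor the
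general cubic whose Hessian determinant has a linear factor. We have not determined
the radius of convergence of \eqref{rec}. Finally, section 2 applies also to the
stable unaligned attractors studied in \cite{ZZ}, but for them we have no explicit
formula.

\begin{thebibliography}{99}

\bibitem{FGK} S.~Ferrara, R.~Kallosh and A.~Strominger, ``$N=2$ extremal black
holes,'' hep-th/9508072; S.~Ferrara, G.~W.~Gibbons and R.~Kallosh, ``Black holes and
critical points in moduli space,'' hep-th/9702103.

\bibitem{CD} A.~Ceresole and G.~Dall'Agata, ``Flow equations for non-BPS extremal
black holes,'' hep-th/0702088.

\bibitem{ADOT} L.~Andrianopoli, R.~D'Auria, E.~Orazi and M.~Trigiante, ``First order
description of black holes in moduli space,'' arXiv:0706.0712.

\bibitem{BMP} G.~Bossard, Y.~Michel and B.~Pioline, ``Extremal black holes, nilpotent
orbits and the true fake superpotential,'' arXiv:0908.1742.

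\bibitem{CDFY} A.~Ceresole, G.~Dall'Agata, S.~Ferrara and A.~Yeranyan, ``First order
flows for $N=2$ extremal black holes and duality invariants,'' arXiv:0908.1110;
``Universality of the superpotential for $d=4$ extremal black holes,''
arXiv:0910.2697.

\bibitem{TT} P.~K.~Tripathy and S.~P.~Trivedi, ``Non-supersymmetric attractors in
string theory,'' hep-th/0511117.

\bibitem{NTT} S.~Nampuri, P.~K.~Tripathy and S.~P.~Trivedi, ``On the stability of
non-supersymmetric attractors in string theory,'' arXiv:0705.4554.

\bibitem{ZZ} A.~Zhang and Y.~Zhou, ``Horizon resonances, near-extremal thermodynamics
and singular non-BPS black holes in Calabi--Yau compactifications,''
arXiv:2611.39093.

\bibitem{CCDOP} G.~L.~Cardoso, A.~Ceresole, G.~Dall'Agata, J.~M.~Oberreuter and
J.~Perz, ``First-order flow equations for extremal black holes in very special
geometry,'' arXiv:0706.3373.

\bibitem{HJ} L.~Andrianopoli, R.~D'Auria, E.~Orazi and M.~Trigiante, ``First order
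description of $D=4$ static black holes and the Hamilton--Jacobi equation,''
arXiv:0905.3938; L.~Andrianopoli, R.~D'Auria, S.~Ferrara and M.~Trigiante, ``Fake
superpotential for large and small extremal black holes,'' arXiv:1002.4340;
M.~Trigiante, T.~Van Riet and B.~Vercnocke, ``Fake supersymmetry versus
Hamilton--Jacobi,'' arXiv:1203.3194; D.~Harlow, B.~Heidenreich, M.~Reece and
T.~Rudelius, ``The weak gravity conjecture: a review,'' arXiv:2201.08380, appendix A.

\bibitem{vdS} A.~J.~van der Schaft, ``On a state space approach to nonlinear
$H_\infty$ control,'' Systems Control Lett.\ 16 (1991) 1.

\bibitem{inv} M.~Shub, \emph{Global Stability of Dynamical Systems}, Springer (1987);
A.~Vanderbauwhede, ``Centre manifolds, normal forms and elementary bifurcations,''
Dynamics Reported 2 (1989) 89; X.~Cabr\'e, E.~Fontich and R.~de la Llave, ``The
parameterization method for invariant manifolds I, II,'' Indiana Univ.\ Math.\ J.\ 52
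(2003) 283, 329.

\bibitem{CFM} A.~Ceresole, S.~Ferrara and A.~Marrani, ``4d/5d correspondence for the
black hole potential and its critical points,'' arXiv:0707.0964.

\bibitem{dWVP} B.~de Wit and A.~Van Proeyen, ``Special geometry, cubic polynomials
and homogeneous quaternionic spaces,'' hep-th/9112027.

\bibitem{sym} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend, Nucl.\ Phys.\ B 242 (1984)
244; E.~Cremmer and A.~Van Proeyen, Class.\ Quant.\ Grav.\ 2 (1985) 445.

\end{thebibliography}

\end{document}
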